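\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Det}{\operatorname{det}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}\noindent{\bf\thetheorem}\hspace{6pt}}

\begin{document}

\title{Regularized Determinants in Towers:\\ A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\bigskip
\begin{center}
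{\bf Introduction}
\end{center}

The zeta-regularized determinant goes back to the work of Ray and Singer
\cite{RS} on analytic torsion. Replacing the trace by Atiyah's $\Ga$-trace
\cite{At} on the universal covering, Lott \cite{Lo} and Mathai \cite{Ma}
obtained its $L^2$-counterpart. Deitmar \cite{De1} proved that the second is a
limit of the first: for a generalized Laplacian and a normal tower of finite
coverings,
$$
\Det(D_{\Ga_j}+\la)^{1/[\Ga:\Ga_j]}\longrightarrow\Det^{(2)}(D_\Ga+\la)
$$
locally uniformly on $\C\setminus(-\infty,0]$. The purpose of this note is to
give a short proof of this theorem.

The proof in \cite{De1} goes through the heat kernel. It combines a Gaussian
bound with a bound on volume growth, establishes a uniform Weyl estimate and a
uniform limit as $\Re\la\to\infty$, and then moves the convergence of the zeta
functions to $s=0$ by induction. Heat kernel estimates also underlie the
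treatment of graphs in \cite{De2} and the related limit theorems in
\cite{LS,BV,GLN}; see \cite{Lu2} for a survey. One can replace the induction by
dominated convergence and Vitali's theorem. This still leaves the kernel
estimates, the summation over the group, and a separate passage from the half
plane $\Re\la>0$ to the slit plane.

None of these steps occurs below. An even function of $\sqrt D$ whose Fourier
transform has compact support has the same normalized trace on all large
coverings. So we may subtract such a function from $(x^2+\la)^{-s}$ without
changing the difference of two zeta functions. If we subtract a smoothed copy of
$(x^2+\la)^{-s}$ itself, Taylor's formula shows that the remainder is small and
decays fast, \emph{for every $s\in\C$ and every $\la$ in the slit plane}. This
one estimate gives the uniform Weyl bound, the analytic continuation and the
convergence, together with a rate. Apart from the classical facts which define
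the determinant on a compact manifold, the only input is the finite propagation
speed of the wave equation.

The ingredients are old. The use of finite propagation speed follows Cheeger,
Gromov and Taylor \cite{CGT}, and Deitmar already applies it to Paley--Wiener
functions in a tower (compare also Donnelly \cite{Do}). Comparing two spectral
measures whose Fourier transforms agree on an interval is the Fourier Tauberian
method of Levitan and H\"ormander \cite{Ho}; see \cite{FL} for a recent use. The
smoothing lemma is a weighted form of Jackson's inequality \cite{Ni}, and the
smoothed functions play the part of the polynomials in L\"uck's approximation
theorem \cite{Lu1}. What I have not found in the literature is the direct
application of these ideas to the complex powers, outside the region where their
traces converge.

The first two sections fix the definitions of the two determinants. The third
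contains the theorem and its whole proof. The fourth, on which the theorem does
not depend, recovers the other convergence theorems of \cite{De1}. The product
formula of that paper is a separate result and is not treated here.

\section{Regularized determinants}

\para\label{classical}
Let $A$ be a {\bf generalized Laplacian} on a Hermitian vector bundle over a
closed Riemannian manifold of dimension $d$, that is, a formally selfadjoint
differential operator of order two with principal symbol $|\xi|^2\,{\rm Id}$.
Suppose its eigenvalues $a_k$ are nonnegative. We use the following classical
facts (\cite{Se}, \cite[Section 1.10]{Gi}). For $\la>0$ the series
$$
\zeta_{A+\la}(s)=\sum_k(a_k+\la)^{-s}
$$
converges absolutely for $\Re s>d/2$. It continues to a meromorphic function on
$\C$ which has at most simple poles and is regular at $s=0$. The {\bf
regularized determinant} is $\Det(A+\la)=\exp(-\zeta_{A+\la}'(0))$.

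Write $\Omega=\C\setminus(-\infty,0]$. Complex powers are taken with the
principal branch. The following standard lemma serves to give a meaning to the
roots of the determinant on $\Omega$.

\begin{lemma}\label{root}
(Compare \cite{Vo}.) The function $\la\mapsto\zeta'_{A+\la}(0)$ extends
holomorphically to $\Omega$.
\end{lemma}

\prf
Expand $(a_k+\la)^{-s}=(a_k+1)^{-s}\bigl(1+\frac{\la-1}{a_k+1}\bigr)^{-s}$ to
order $d$ in $\la-1$. The remainder is $O((a_k+1)^{-\Re s-d-1})$, locally
uniformly on $\C\times\Omega$. Hence
$$
\zeta_{A+\la}(s)=\sum_{i=0}^d\binom{-s}{i}(\la-1)^i\zeta_{A+1}(s+i)+H(s,\la)
$$
with $H$ holomorphic on $\{\Re s>-1\}\times\Omega$. Each term of the sum is
regular at $s=0$, because the binomial coefficient vanishes there for $i\ge1$.
\qed

Thus $\Det(A+\la)^{1/n}=\exp(-\zeta'_{A+\la}(0)/n)$ is the holomorphic $n$-th
root on $\Omega$ which is positive for $\la>0$.

\section{$L^2$-determinants}

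\para
Let $X_\Ga$ be a closed connected Riemannian manifold of dimension $d$ with
infinite fundamental group $\Ga$ and universal covering $X$. Let $D_\Ga$ be a
generalized Laplacian on a Hermitian bundle $E_\Ga$ over $X_\Ga$, and let $D$
and $E$ be the lifts to $X$. As in \cite{De1}, the operator and its lifts to the
coverings under consideration are semipositive.

Since $X$ is complete, $D$ is essentially selfadjoint on $C_c^\infty(E)$ and the
wave equation has {\bf finite propagation speed} (\cite{Ch}, \cite[Theorem
3.2.11]{BGP}). Precisely: for $e\in C_c^\infty(E)$ the section
$v(u)=\cos(u\sqrt D)e$ is a smooth solution of $\partial_u^2v+Dv=0$ on
$\R\times X$, and the support of $v(u)$ lies within distance $|u|$ of the
support of $e$.

\para
Fix an open, relatively compact set $\CF\subset X$ whose translates $\ga\CF$ are
disjoint and cover $X$ up to a null set, for instance an open Dirichlet domain.
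Fix an orthonormal basis $(e_k)$ of $L^2(E|_\CF)$ consisting of smooth sections
with compact support in $\CF$. The {\bf $\Ga$-trace} of a bounded positive
operator $T$ on $L^2(E)$ which commutes with $\Ga$ is
$\tr_\Ga T=\sum_k\langle Te_k,e_k\rangle$. Define a measure on $[0,\infty)$ by
$$
\mu(B)=\tr_\Ga 1_B(\sqrt D).
$$
For $\la>0$ and large $\Re s$ the {\bf $L^2$-zeta function} is
$$
\zeta^{(2)}_{D_\Ga+\la}(s)
=\frac1{\Ga(s)}\int_0^\infty t^{s-1}e^{-t\la}\tr_\Ga e^{-tD}\,dt
=\int(x^2+\la)^{-s}\,d\mu(x).
$$
One continues it to $s=0$, defines the {\bf $L^2$-determinant} by
$$
\Det^{(2)}(D_\Ga+\la)=\exp\Bigl(-\frac{d}{ds}\Big|_{s=0}
\zeta^{(2)}_{D_\Ga+\la}(s)\Bigr),
$$
and continues this function of $\la$ holomorphically to $\Omega$. We need not
assume that the integrals converge or that the continuations exist. In the
situation of the next section both facts will come out of the proof.

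\section{Convergence of determinants}

\para
Let $\Ga_1\supset\Ga_2\supset\cdots$ be a {\bf normal tower}: each $\Ga_j$ is
normal in $\Ga$ of finite index $n_j$, and $\bigcap_j\Ga_j=\{1\}$. Write $D_j$
for the lift of $D_\Ga$ to $X_j=\Ga_j\backslash X$, and put
$$
\mu_j(B)=\frac1{n_j}\tr 1_B(\sqrt{D_j}),\qquad
R_j=\inf_{1\ne\ga\in\Ga_j}\dist(\CF,\ga\CF).
$$
For any $R$ only finitely many $\ga\in\Ga$ satisfy $\dist(\CF,\ga\CF)\le R$, and
each nontrivial one eventually leaves $\Ga_j$. Hence $R_j\to\infty$.

\begin{theorem}\label{main}
As $j\to\infty$,
$$
\Det(D_j+\la)^{1/n_j}\longrightarrow\Det^{(2)}(D_\Ga+\la)
$$
locally uniformly in $\la\in\C\setminus(-\infty,0]$. Moreover, on each compact
subset the difference of the two sides is $O(R_j^{-N})$ for every $N$.
\end{theorem}

The proof uses two lemmas. Say that a function $f$ on $\R$ has {\bf type $R$} if
$f(x)=\int_{-R}^Rg(u)\cos(ux)\,du$ for a continuous function $g$.

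\begin{lemma}\label{local}
Let $f$ have type $R\le R_j$. If $f\ge0$, or if $f$ is integrable for both
$\mu_j$ and $\mu$, then $\int f\,d\mu_j=\int f\,d\mu$.
\end{lemma}

\prf
For a compactly supported section $v$ of $E$, regard
$Pv=\sum_{\ga\in\Ga_j}\ga v$ as a section over $X_j$. The deck group $\Ga/\Ga_j$
commutes with $D_j$, and the translates of the $Pe_k$ under this group form an
orthonormal basis of the $L^2$-sections over $X_j$. Therefore
$$
\mu_j=\sum_k\nu_{j,k},\qquad\mu=\sum_k\nu_k,
$$
where $\nu_{j,k}$ is the spectral probability measure of $\sqrt{D_j}$ at the
vector $Pe_k$, and $\nu_k$ is that of $\sqrt D$ at $e_k$.

Let $v(u)=\cos(u\sqrt D)e_k$. Then $Pv$ is a smooth solution of the wave
equation on $X_j$ with Cauchy data $(Pe_k,0)$, so
$Pv(u)=\cos(u\sqrt{D_j})Pe_k$. For $|u|<R_j$ the support of $v(u)$ meets no
$\ga\CF$ with $1\ne\ga\in\Ga_j$. For such $u$ we get
$$
\int\cos(ux)\,d\nu_{j,k}=\langle Pv(u),Pe_k\rangle
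=\sum_{\ga\in\Ga_j}\langle v(u),\ga e_k\rangle
=\langle v(u),e_k\rangle=\int\cos(ux)\,d\nu_k.
$$
Integrate against $g(u)\,du$ and sum over $k$.
\qed

Fix a real even Schwartz function $\psi$ whose Fourier transform
$\hat\psi(u)=\int\psi(y)e^{-iuy}dy$ is supported in $[-1,1]$ and equals $1$ near
$0$. Then $\int\psi=1$ and $\int y^i\psi(y)\,dy=0$ for $i\ge1$. For continuous
$f$ of polynomial growth and $R\ge1$ put
$$
S_Rf(x)=\int_\R f(x+y/R)\,\psi(y)\,dy,\qquad\mbox{and let}\quad
w(x)=(1+x^2)^{-d}.
$$

\begin{lemma}\label{smooth}
\begin{itemize}
\item[a)] If $f$ is even and in $L^1(\R)$, then $S_Rf$ has type $R$.
\item[b)] If $f\in C^N(\R)$ with $N\ge1$ and $|f^{(N)}|\le Mw$, then
$|f-S_Rf|\le c_NMR^{-N}w$, where $c_N$ depends only on $N$, $d$ and $\psi$.
\end{itemize}
\end{lemma}

\prf
a) The Fourier transform of $S_Rf$ is $\hat f(u)\hat\psi(u/R)$, which is even,
continuous and supported in $[-R,R]$. Apply Fourier inversion.

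b) For $|h|\le|y|$ we have $1+x^2\le2(1+y^2)(1+(x+h)^2)$, and so
$w(x+h)\le2^d(1+y^2)^dw(x)$. Taylor's formula gives
$$
\Bigl|f(x+y/R)-\sum_{i<N}\frac{f^{(i)}(x)}{i!}\Bigl(\frac yR\Bigr)^i\Bigr|
\le MR^{-N}\,2^d|y|^N(1+y^2)^d\,w(x).
$$
Now integrate against $\psi(y)\,dy$. The Taylor polynomial contributes $f(x)$,
and the claim follows with $c_N=2^d\int|y|^N(1+y^2)^d|\psi(y)|\,dy$.
\qed

\noindent{\bf Proof of the theorem: }
Since $|w'|\le d\cdot w$, Lemma \ref{smooth} provides an $R_0\ge1$ such that
$\frac12w\le S_{R_0}w\le\frac32w$. Discarding finitely many $j$, we may assume
$R_j\ge R_0$. By Lemma \ref{local} the number
$I=\int S_{R_0}w\,d\mu_j=\int S_{R_0}w\,d\mu$ does not depend on $j$. It is
finite because $\int w\,d\mu_j=\zeta_{D_j+1}(d)/n_j$ is. Hence
\begin{equation}\label{weyl}
\int w\,d\mu\le2I\qquad\mbox{and}\qquad\int w\,d\mu_j\le2I\quad\mbox{for all }j.
\end{equation}

For $(s,\la)\in\C\times\Omega$ let $f_{s,\la}(x)=(x^2+\la)^{-s}$. By induction,
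the $N$-th derivative in $x$ is $p_N(x,s,\la)(x^2+\la)^{-s-N}$ with a polynomial
$p_N$ of degree at most $N$ in $x$. On a compact set $K\subset\C\times\Omega$
the ratio $|x^2+\la|/(1+x^2)$ lies between two positive constants, so
$$
|f_{s,\la}^{(N)}(x)|\le C_{K,N}(1+x^2)^{-\Re s-N/2}.
$$
For all large $N$ this is at most $C_{K,N}\,w(x)$. Now define
$$
F_j(s,\la)=\int\bigl(f_{s,\la}-S_{R_j}f_{s,\la}\bigr)\,d\mu_j
-\int\bigl(f_{s,\la}-S_{R_j}f_{s,\la}\bigr)\,d\mu.
$$
The integrand is holomorphic in $(s,\la)$, and on $K$ it is bounded by
$c_NC_{K,N}R_j^{-N}w$, by Lemma \ref{smooth} b). In view of (\ref{weyl}), the
function $F_j$ is holomorphic on all of $\C\times\Omega$, and for all large $N$
\begin{equation}\label{small}
\sup_K|F_j|\le4I\,c_NC_{K,N}\,R_j^{-N}.
\end{equation}

Let $\la>0$ and $\Re s\ge d$. Then $f_{s,\la}$ is $O(w)$, and hence so is
$S_{R_j}f_{s,\la}$. The latter function has type $R_j$, so its two integrals
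cancel by Lemma \ref{local}. What remains is
$$
F_j(s,\la)=\frac1{n_j}\zeta_{D_j+\la}(s)-\zeta^{(2)}_{D_\Ga+\la}(s).
$$
This identity continues the $L^2$-zeta function meromorphically to $\C$ and
shows that it is regular at $s=0$. Differentiating there, we obtain
$$
\Det^{(2)}(D_\Ga+\la)=\Det(D_j+\la)^{1/n_j}\exp\bigl(\partial_sF_j(0,\la)\bigr).
$$
The right hand side is holomorphic on $\Omega$. So the left hand side extends to
$\Omega$, and the formula holds there for every $j$. By (\ref{small}) and
Cauchy's estimate on the circle $|s|=1$ we have
$\partial_sF_j(0,\la)=O(R_j^{-N})$, uniformly on compact subsets of $\Omega$.
This proves the theorem.
\qed

\para
{\bf Remark:} The convention that all the lifts are semipositive is forced by
the statement. If $D$ has negative spectrum, the heat integral defining
$\zeta^{(2)}_{D_\Ga+\la}$ diverges for small $\la>0$. If $D\ge0$ but some $D_j$
has an eigenvalue $-a<0$, then so do all the later ones. Their determinants
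vanish at $\la=a$, while the $L^2$-determinant does not.

\section{Traces and reduced determinants}

The same two lemmas give the remaining convergence theorems of \cite{De1}. We
keep the notation of the last section and the assumption $R_j\ge R_0$.

\begin{proposition}\label{traces}
Let $f\in C^N(\R)$, $N\ge1$, be even with $f=O(w)$ and $|f^{(N)}|\le Mw$. Then
$$
\Bigl|\frac1{n_j}\tr f(\sqrt{D_j})-\tr_\Ga f(\sqrt D)\Bigr|\le4I\,c_NM\,R_j^{-N}.
$$
In particular $\frac1{n_j}\tr g(D_j)\to\tr_\Ga g(D)$ for every Schwartz function
$g$.
\end{proposition}

\prf
By Lemma \ref{local} we may replace $f$ by $f-S_{R_j}f$. Then apply Lemma
\ref{smooth} b) and (\ref{weyl}).
\qed

\para
Put $\theta_j(t)=\int e^{-tx^2}d\mu_j$ and $b_j=\mu_j(\{0\})=\dim\ker D_j/n_j$.
Define $\theta(t)$ and $b=\dim_\Ga\ker D$ in the same way from $\mu$. The {\bf
reduced determinant} is given by $\Det'(D_j)^{1/n_j}=\exp(-Z_j'(0))$, where
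$$
Z_j(s)=\frac1{\Ga(s)}\int_0^1t^{s-1}(\theta_j(t)-b_j)\,dt
+\frac1{\Ga(s)}\int_1^\infty t^{s-1}(\theta_j(t)-b_j)\,dt
$$
and the first summand is continued analytically to $s=0$. If $\theta(t)-b$
decays like a negative power of $t$, the same formula with $\theta-b$ defines a
function $Z$, and $\Det^{(2)}(D_\Ga)=\exp(-Z'(0))$.

\begin{theorem}
Suppose there are $C,\alpha>0$ with $\theta_j(t)-b_j\le Ct^{-\alpha}$ for all
$t>1$ and all $j$. Then $\theta(t)-b\le Ct^{-\alpha}$ for $t>1$, and
$$
b_j\longrightarrow b,\qquad
\Det'(D_j)^{1/n_j}\longrightarrow\Det^{(2)}(D_\Ga).
$$
The hypothesis holds if, for some $\epsilon>0$, no $D_j$ has an eigenvalue in
$(0,\epsilon)$.
\end{theorem}

\prf
For $t\le1$ the $N$-th derivative of $e^{-tx^2}$ is bounded by a constant times
$t^{N/2}(1+tx^2)^{-d}\le t^{N/2-d}w(x)$. So Proposition \ref{traces} with
$N=2d+2$ gives $|\theta_j(t)-\theta(t)|\le C'tR_j^{-N}$ for $t\le1$. It also
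gives $\theta_j(t)\to\theta(t)$ for every $t>0$.

From here we argue as Deitmar does. Every limit point of $(b_j)$ lies between
$\theta(t)-Ct^{-\alpha}$ and $\theta(t)$. Letting $t\to\infty$ we get
$b_j\to b$, and then the bound for $\theta-b$. For
$0<|s|<\min(1,\alpha)$ we have
\begin{align*}
\Ga(s)\bigl(Z_j(s)-Z(s)\bigr)
={}&\int_0^1t^{s-1}(\theta_j-\theta)\,dt-\frac{b_j-b}{s}\\
&+\int_1^\infty t^{s-1}(\theta_j-b_j-\theta+b)\,dt.
\end{align*}
All three terms tend to zero uniformly on a small circle around $s=0$, the last
one by dominated convergence. Cauchy's estimate gives $Z_j'(0)\to Z'(0)$.
Finally, a gap $(0,\epsilon)$ implies
$\theta_j(t)-b_j\le e^{-\epsilon(t-1)}\theta_j(1)$ for $t>1$, and the sequence
$\theta_j(1)$ is bounded.
\qed

\end{document}
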